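\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}\,}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}

\title[Uniqueness of Thermal Equilibrium in Quantum Lattice Systems]
{A Short Proof of Uniqueness of Thermal Equilibrium in Quantum Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An elementary proof is given that a quantum lattice system has exactly one KMS
state at high temperatures. It consists of a single induction and an average
over the unitaries at one site; it needs no decomposition of observables and no
expansion in multiple commutators. The resulting condition,
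$\beta\|\Phi\|_r<(r-1)/4$ for some $r>1$, is weaker than the one of Fr\"ohlich
and Ueltschi and does not involve the dimension of the single-site Hilbert
space.
\end{abstract}

\maketitle

\section{Introduction}

The absence of phase coexistence at high temperatures is one of the oldest
rigorous results about quantum lattice systems. In its strong form it says that
a single state satisfies the KMS condition. This goes back to Greenberg
\cite{Gre} and Lanford; a textbook account is \cite[Proposition 6.2.45]{BR}.
Fr\"ohlich and Ueltschi \cite[Theorem 2.1]{FU} shortened the proof and improved
the bound on the temperature. More recently, Drago, Pettinari and van de Ven
\cite{DPV1,DPV2} obtained bounds that are uniform in the dimension $N$ of the
single-site Hilbert space.

This note contains a simpler proof of the uniqueness theorem of \cite{FU}. It
has two steps: (i) a bound on the evolution in complex time, obtained from
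Euler's formula for the exponential and Bernoulli's inequality; and (ii) the
removal of one site from the support of an observable, which shows that the
distance between two KMS states is at most a fixed fraction of itself. The
argument also gives more than the theorem asks for. The temperature bound is
better and independent of $N$, and the interaction norm may carry any
exponential weight $r>1$, which is the assumption under which the dynamics is
constructed in the first place.

\section{Uniqueness of the equilibrium state at high temperatures}

The proofs in \cite{BR,FU,DPV1,DPV2} turn the KMS condition into a linear
equation of Kirkwood--Salsburg type, and they share two technical parts. The
first is a decomposition of local observables. In \cite{FU}, one expands in a
product basis, writes traceless matrices as sums of commutators, and compares
Hilbert--Schmidt and operator norms. In \cite{DPV2}, the closest work to ours,
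one splits an observable into components indexed by subsets of its support. The
second part is the expansion of the dynamics in multiple commutators, with an
estimate of the resulting sum over sequences of overlapping sets. Neither part
is needed below. (There is also a route through the mixing of quantum Gibbs
samplers, used in \cite{Wes} for a nearest-neighbor model; it is much longer.)

Several ideas are borrowed. Removing one site at a time and contracting a
weighted supremum norm is the Kirkwood--Salsburg method \cite{Rue,Gre}. The KMS
condition is combined with an average over single-site rotations in
\cite{DPV1}. Letting the weight in a norm move with time is the device of
Ovsyannikov \cite{Ovs}; see \cite{ADHH} for changing weights in quantum spin
systems. Our contribution is to test the difference of two states on
\emph{all} local observables, in the operator norm, and to notice that each
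step then takes a few lines.

We use the setting of \cite{FU}. For finite $X\subset\bbZ^d$, let $\caA_X$ be
the algebra of operators on $\otimes_{x\in X}\bbC^N$; the algebra
$\caA_\emptyset$ consists of the scalars. With the usual inclusions, the union
$\caA_0$ of these algebras is the set of local observables, and its norm
completion is denoted $\caA$. The letters $X,Y,\Lambda$ always stand for finite
subsets of $\bbZ^d$. An interaction is a family of hermitian operators
$\Phi_X\in\caA_X$. We assume that
\begin{equation}
\|\Phi\|_r=\sup_{x\in\bbZ^d}\sum_{X\ni x}\|\Phi_X\|\,r^{|X|}
\end{equation}
is finite for some $r>1$. For $A\in\caA$ and $z\in\bbC$, set
\begin{equation}
H_\Lambda=\sum_{X\subset\Lambda}\Phi_X,\qquad
\alpha_z^\Lambda(A)=\e{\ii zH_\Lambda}A\e{-\ii zH_\Lambda}.
\end{equation}
For real $t$, the norm limit
$\alpha_t(A)=\lim_{\Lambda\nearrow\bbZ^d}\alpha_t^\Lambda(A)$ exists and
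defines the dynamics \cite[Theorem 6.2.4]{BR}. A state $\rho$ on $\caA$ is a
\emph{KMS state} at inverse temperature $\beta\geq0$ if
\begin{equation}
\label{KMS}
\rho(AB)=\rho\bigl(B\,\alpha_{\ii\beta}(A)\bigr)
\qquad\text{for all }A,B\in\caA_0.
\end{equation}
Here $\alpha_{\ii\beta}(A)$ is defined by analytic continuation in $t$. We
check in \eqref{limit} that the continuation exists at the temperatures
considered.

\begin{theorem}
\label{thm}
Suppose that, for some $r>1$,
\[
\beta\,\|\Phi\|_r<\frac{r-1}{4}.
\]
Then there is exactly one KMS state at inverse temperature $\beta$.
\end{theorem}

The hypothesis of \cite[Theorem 2.1]{FU} is $\beta\|\Phi\|_{N+1}<1/(2N)$. For
$N\geq2$ it implies ours with $r=N+1$, where we allow
$\beta\|\Phi\|_{N+1}<N/4$. The more general hypothesis given there, that
$2\beta\|\Phi\|_{N(1+s)}<s$ for some $0<s<1/N$, is covered too: with
$r=N(1+s)$ we have $s/2<(r-1)/4$. (If $N=1$, there is only one state.)

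In the absence of single-site terms, the condition of \cite{DPV2} reads
$\beta\|\Phi\|_r<\varepsilon{\rm e}^{\varepsilon}/(2+2{\rm e}^{\varepsilon})$
with $r=3{\rm e}^{\varepsilon}$ and $\varepsilon>0$, and it implies ours as
well. The results of \cite{DPV2} also treat single-site terms separately from
the rest of the interaction, which we do not do.

Theorem \ref{thm} is proved after the following lemma. It says that evolving for
a complex time $z$ raises an exponential weight $\lambda$ by at most
$\kappa|z|$, where from now on
\[
\kappa=2\|\Phi\|_r.
\]

\begin{lemma}
\label{lem}
Let $\lambda\geq1$ and $z\in\bbC$ be such that $\lambda+\kappa|z|\leq r$. Let
$x\in\bbZ^d$, and let $\psi$ be a bounded linear functional on $\caA$ with
\begin{equation}
\label{hyp}
|\psi(B)|\leq C\lambda^{|Y|}\|B\|
\qquad\text{for all }Y\ni x\text{ and }B\in\caA_Y.
\end{equation}
Then, for all such $Y$ and $B$, and all $\Lambda$,
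\[
\bigl|\psi\bigl(\alpha_z^\Lambda(B)-B\bigr)\bigr|
\leq C\bigl((\lambda+\kappa|z|)^{|Y|}-\lambda^{|Y|}\bigr)\|B\|.
\]
\end{lemma}

\begin{proof}
Given $n\geq1$, let $TB=B+\frac{\ii z}{n}[H_\Lambda,B]$ and
$\lambda_k=\lambda+\frac kn\kappa|z|$. Since $\alpha_z^\Lambda$ is the
exponential of the bounded map $\ii z[H_\Lambda,\,\cdot\,]$, we have
$T^nB\to\alpha_z^\Lambda(B)$ as $n\to\infty$. So it is enough to show, for
$k=0,\dots,n$, that
\begin{equation}
\label{ind}
|\psi(T^kB-B)|\leq C\bigl(\lambda_k^{|Y|}-\lambda^{|Y|}\bigr)\|B\|
\qquad\text{for all }Y\ni x\text{ and }B\in\caA_Y.
\end{equation}
This is trivial for $k=0$. Suppose that it holds for some $k<n$. Adding
\eqref{hyp}, we get $|\psi(T^kB)|\leq C\lambda_k^{|Y|}\|B\|$ for all such $Y$
and $B$. We apply this bound to the commutators
$[\Phi_X,B]\in\caA_{X\cup Y}$. They vanish unless $X$ contains a site
$y\in Y$, and then $|X\cup Y|\leq|X|+|Y|-1$. As $1\leq\lambda_k\leq r$,
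\begin{equation}
\begin{split}
|\psi(T^{k+1}B-T^kB)|
&=\frac{|z|}{n}\,\bigl|\psi\bigl(T^k[H_\Lambda,B]\bigr)\bigr|\\
&\leq\frac{|z|}{n}\sum_{y\in Y}\sum_{X\ni y}
 C\lambda_k^{|X|+|Y|-1}\,2\|\Phi_X\|\,\|B\|\\
&\leq C\,\frac{\kappa|z|}{n}\,|Y|\,\lambda_k^{|Y|-1}\|B\|
\;\leq\;C\bigl(\lambda_{k+1}^{|Y|}-\lambda_k^{|Y|}\bigr)\|B\|.
\end{split}
\end{equation}
The last step is Bernoulli's inequality. Adding this to \eqref{ind} gives
\eqref{ind} for $k+1$.
\end{proof}

The lemma also gives a meaning to \eqref{KMS}. Taking $\lambda=C=1$ and the
supremum over $\|\psi\|\leq1$, we find that
$\|\alpha_z^\Lambda(B)\|\leq r^{|Y|}\|B\|$ for $B\in\caA_Y$ and
$\kappa|z|\leq r-1$. By Vitali's theorem \cite[Theorem 3.14.1]{HP}, a uniformly
bounded sequence of analytic functions from an open disc to a Banach space that
converges on a diameter converges on the whole disc, to an analytic function.
Hence $\alpha_t(B)$ has the analytic continuation
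\begin{equation}
\label{limit}
\alpha_z(B)=\lim_{\Lambda\nearrow\bbZ^d}\alpha_z^\Lambda(B),
\qquad B\in\caA_0,\quad\kappa|z|<r-1,
\end{equation}
with convergence in norm. The hypothesis of Theorem \ref{thm} is
$2\kappa\beta<r-1$, so this includes $z=\ii\beta$.

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\tr$ be the normalized trace on $\caA$. By cyclicity, the Gibbs state
$\tr(\,\cdot\,\e{-\beta H_\Lambda})/\tr\e{-\beta H_\Lambda}$ satisfies
\eqref{KMS} with $\alpha^\Lambda_{\ii\beta}$ in place of $\alpha_{\ii\beta}$. By
\eqref{limit}, any weak-$*$ cluster point of these states as
$\Lambda\nearrow\bbZ^d$ is a KMS state. This proves existence.

For uniqueness, set $\lambda=r-\kappa\beta$. The hypothesis says precisely that
\begin{equation}
\label{small}
1+\kappa\beta<\lambda.
\end{equation}
Let $\phi$ be the difference of two KMS states, and let $m$ be the smallest
constant such that
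\begin{equation}
\label{def m}
|\phi(A)|\leq m\,\lambda^{|X|}\|A\|
\qquad\text{for all }X\text{ and }A\in\caA_X.
\end{equation}
Note that $m\leq2$. We show that $m=0$.

Take $X\neq\emptyset$, a site $x\in X$, and $A\in\caA_X$ with $\|A\|\leq1$. For
a unitary $U\in\caA_{\{x\}}$, the KMS condition for the pair $U$, $AU^*$ gives
$\phi(UAU^*)=\phi\bigl(AU^*\alpha_{\ii\beta}(U)\bigr)$. In other words,
\begin{equation}
\phi(UAU^*)-\phi(A)=\psi\bigl(\alpha_{\ii\beta}(U)-U\bigr),
\qquad\text{where }\psi(B)=\phi(AU^*B).
\end{equation}
If $Y\ni x$ and $B\in\caA_Y$, then $AU^*B\in\caA_{X\cup Y}$ and
$|X\cup Y|\leq|X|-1+|Y|$. By \eqref{def m}, $\psi$ therefore satisfies
\eqref{hyp} with $C=m\lambda^{|X|-1}$. We use Lemma \ref{lem} with
$z=\ii\beta$, $Y=\{x\}$ and $B=U$, and let $\Lambda\nearrow\bbZ^d$, to obtain
\begin{equation}
\label{rotate}
|\phi(UAU^*)-\phi(A)|\leq\kappa\beta\,m\lambda^{|X|-1}.
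\end{equation}
Now average over $U$ with the normalized Haar measure. The operator
$\bar A=\int UAU^*\,\dd U$ has norm at most $1$. It commutes with every unitary
at the site $x$, so it belongs to $\caA_{X\setminus\{x\}}$. From \eqref{def m}
and \eqref{rotate},
\begin{equation}
|\phi(A)|\leq|\phi(\bar A)|+\kappa\beta\,m\lambda^{|X|-1}
\leq\frac{1+\kappa\beta}{\lambda}\;m\lambda^{|X|}.
\end{equation}
The final bound also holds for $X=\emptyset$, because $\phi$ vanishes on
scalars. By the minimality of $m$, we have
$m\leq\frac{1+\kappa\beta}{\lambda}\,m$, and \eqref{small} forces $m=0$. The two
states thus agree on $\caA_0$, and by continuity on $\caA$.
\end{proof}

\end{document}
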